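\documentclass[12pt,reqno]{amsart}

\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\defn}[1]{\emph{\textbf{#1}}}
\newcommand{\ot}{\otimes}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Mr}{M_{\mathrm{right}}}
\newcommand{\Ml}{M_{\mathrm{left}}}

\title{Recognizing Amalgamation Bases for Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A semigroup is an amalgamation base if every semigroup amalgam having it as core is embeddable. We characterize the finite amalgamation bases by a condition on zigzags of explicitly bounded length. Recognizing them is therefore decidable, and in fact lies in coNEXPTIME. We also answer a question of Shoji by showing that the full transformation semigroup on an infinite set is not an amalgamation base.
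\end{abstract}

\maketitle

\section{Introduction and Background}

An \defn{amalgam} $[S,T;U]$ consists of two semigroups $S$ and $T$ whose intersection is a common subsemigroup $U$, the \defn{core}. It is \defn{weakly embeddable} if there are a semigroup $P$ and injective homomorphisms $\varphi:S\to P$ and $\psi:T\to P$ that agree on $U$. It is \defn{strongly embeddable} if these can be chosen so that, in addition,
\[
\varphi(S)\cap\psi(T)=\varphi(U)\,.
\]
A semigroup $U$ is an \defn{amalgamation base} [a \defn{weak amalgamation base}] if every amalgam with core $U$ is strongly [weakly] embeddable. We work in the class of all semigroups. Thus $S$, $T$ and $P$ may be infinite even when $U$ is finite.

Kimura \cite{Kimura} found the first amalgam that is not weakly embeddable. Lallement \cite{Lallement} described embeddability by countably many implications and showed that no finite set of implications will do. Sapir \cite{Sapir} and Jackson \cite{Jackson} proved that \emph{it is undecidable whether an amalgam of two finite semigroups is embeddable}. On the other hand, many cores never cause trouble. Inverse semigroups are amalgamation bases (see \cite[Chapter 8]{Howie}), as are all absolutely flat semigroups \cite{BM}. Hall \cite{Hall} showed that weak amalgamation bases are amalgamation bases and have the representation extension property, and Renshaw \cite{Renshaw} characterized them by means of tensor products. His condition ranges over all pairs of acts, so it does not give an algorithm.

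This leaves the following question: \emph{can one tell from the multiplication table of a finite semigroup whether it is an amalgamation base?} Shoji proved that the representation extension property is decidable \cite{Shoji00}, and he treated amalgamation bases among normal bands \cite{Shoji93} and commutative semigroups \cite{Shoji01}. He announced decidability in general in \cite{Shoji06}. In the later note \cite{Shoji17}, however, he takes up the same decision problem again and reduces it to a problem about automata. (We have seen only the opening passages of these two notes, and we use nothing from them.) We know of no earlier complete solution, and of no earlier bound on the complexity.

Our main result, Theorem \ref{thm:main}, is that \emph{for a finite semigroup $U$ it is enough to test the tensor product condition on zigzags of length at most $((|U|+2)!)^5$}. It follows that \emph{the class of finite amalgamation bases is decidable and lies in} coNEXPTIME. It also follows that a finite semigroup outside this class is the core of a nonembeddable finite amalgam of explicitly bounded size. In the last section we turn to infinite cores and answer Open Problem I of \cite{Shoji18}: \emph{the full transformation semigroup on an infinite set is not an amalgamation base}.

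Until that section, $U$ is a finite semigroup, $M=U^1$ is the monoid obtained by adjoining a new identity (whether or not $U$ has one), and $n=|M|$. A \defn{right act} or \defn{left act} is a set with a unital action of $M$ on that side, and a \defn{biact} has commuting actions on both sides. We write $\Mr$ and $\Ml$ for $M$ regarded as a right and as a left act. The \defn{tensor product} $X\ot Y$ of a right act $X$ and a left act $Y$ is the quotient of $X\times Y$ by the equivalence generated by all pairs $(xs,y)\sim(x,sy)$ with $s\in M$. All tensor products are over $M$. They are associative, they preserve colimits in each variable, and $X\ot M\cong X$ and $M\ot Y\cong Y$. The set of all functions from $A$ to $B$ is denoted by $\Map(A,B)$.

We begin by expressing Renshaw's condition in terms of a single finite biact.

\section{The extension property}

Let $W=\Map(M\times M,M)$, made into a biact by
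\[
(sft)(a,b)=f(as,tb)\,.
\]
The multiplication map $\mu(a,b)=ab$ belongs to $W$ and satisfies $s\mu=\mu s$ for all $s\in M$. Hence for each right act $X$ and left act $Y$ there is a map
\begin{equation}
\label{eqn:ext}
X\ot Y\longrightarrow X\ot W\ot Y,\qquad x\ot y\mapsto x\ot\mu\ot y\,.
\end{equation}
We say that $U$ has the \defn{extension property} if \eqref{eqn:ext} is always injective. This holds precisely when $U$ is an amalgamation base. The equivalence is in substance Renshaw's theorem \cite{Renshaw}, and the method of extending two actions in turn goes back to Hall \cite{Hall}; see also \cite{Shoji01} for the use of biacts. We include proofs, since we need this particular form and want to keep track of sizes.

\begin{lemma}
\label{lem:suff}
If $U$ has the extension property, then $U$ is an amalgamation base.
\end{lemma}
\begin{proof}
Given an amalgam with core $U$, adjoin a new identity to both factors, obtaining monoids $S$ and $T$ with $S\cap T=M$. Choose a function $\rho:S\to M$ that fixes $M$ pointwise. Sending $z$ to the function $(a,b)\mapsto\rho(azb)$ is a biact map $S\to W$ that takes $1$ to $\mu$. Therefore
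\begin{equation}
\label{eqn:extS}
X\ot Y\to X\ot S\ot Y\quad\text{is injective for all $X$ and $Y$.}
\end{equation}

Call a map $A\to B$ of right acts \emph{pure} if $A\ot Y\to B\ot Y$ is injective for all $Y$. For such a map, $B\ot Y$ and $A\ot S\ot Y$ may be viewed as subsets of $B\ot S\ot Y$, and
\begin{equation}
\label{eqn:meet}
(B\ot Y)\cap(A\ot S\ot Y)=A\ot Y\,.
\end{equation}
Indeed, let $D$ consist of two copies of $B$ glued along $A$. If $\xi$ belongs to the left side, then its two images in $D\ot Y$ become equal in $D\ot S\ot Y$, so they are equal by \eqref{eqn:extS}. Since $D\ot Y$ consists of two copies of $B\ot Y$ glued along $A\ot Y$, we get $\xi\in A\ot Y$.

Suppose in addition that the action on $A$ extends to $S$. Let $C$ be the pushout of the $S$-acts $A\leftarrow A\ot S\to B\ot S$, and map $B$ to $C$ by $b\mapsto b\ot1$. The composite $A\to B\to C$ is a map of $S$-acts. The set $C\ot Y$ arises from $B\ot S\ot Y$ by identifying those elements of $A\ot S\ot Y$ that have the same image in $A\ot Y$. By \eqref{eqn:meet}, no two distinct elements of $B\ot Y$ are identified. Thus $B\to C$ is pure.

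All of this holds for $T$ as well. Start with the pure map $A_0=S\to A_1=S\ot T$ and apply the construction alternately with $S$ and with $T$. We obtain pure, hence injective, maps $A_0\to A_1\to A_2\to\cdots$ such that $A_k\to A_{k+2}$ is a map of $S$-acts for even $k$ and of $T$-acts for odd $k$. The union carries actions of $S$ and $T$ that agree on $M$.

The elements $s\in S$ and $t\in T$ send $1\in A_0$ to $s\ot1$ and $1\ot t$ in $A_1$, respectively. Both actions are therefore faithful, by \eqref{eqn:extS} and its analogue for $T$. If $s$ and $t$ act alike, then $s\ot1=1\ot t$. The analogue of \eqref{eqn:meet} for $T$, applied to the pure map $M\to S$ with $Y=M$, gives $s\in M$, and then $t=s$. Removing the adjoined identity, we have a strong embedding of the given amalgam.
\end{proof}

For the converse we need some test amalgams. Let $Z$ be the set $\Map(M,M)$ with the left action $(sg)(a)=g(as)$. Since $M$ acts faithfully on $\Ml$ and on $Z$, it is a submonoid of both
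\[
S_1=\Map(M,M)\qquad\text{and}\qquad S_2=\Map(Z,Z)\,,
\]
where maps are composed from right to left. Given a right act $X$ and a left act $Y$, put
\[
T(X,Y)=U\sqcup(M\times X)\sqcup(Y\times M)\sqcup\bigl(M\times(X\ot Y)\times M\bigr)\sqcup\{0\}\,.
\]
Here $0$ is a zero, and $U$ multiplies the three middle sets on the left in the first coordinate and on the right in the last. We set $(a,x)(y,b)=(a,x\ot y,b)$, and let every other product of two elements outside $U$ be $0$. A product of three elements outside $U$ is $0$ under either bracketing. The remaining cases of associativity follow from the act axioms and from $xs\ot y=x\ot sy$.

\begin{lemma}
\label{lem:nec}
If $[S_1,T(M,Z);U]$ and $[S_2,T(X,Y);U]$ are weakly embeddable, then \eqref{eqn:ext} is injective for the acts $X$ and $Y$.
\end{lemma}
\begin{proof}
First let $S$ be either $S_1$ or $S_2$, and suppose that $[S,T(X',Y');U]$ is weakly embedded in $P$ for some acts $X'$ and $Y'$. Each element of $U$ has an idempotent power different from $1$, so it has no one-sided inverse in $S$. Consequently the map $\varphi:S\to P^1$ that sends $1$ to the adjoined identity, and agrees with the embedding elsewhere, is a biact map. Thus
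\[
x\ot z\ot y\mapsto(1,x)\,\varphi(z)\,(y,1)
\]
is well defined on $X'\ot S\ot Y'$. It sends $x\ot1\ot y$ to $(1,x\ot y,1)$, so $X'\ot Y'\to X'\ot S\ot Y'$ is injective.

In particular, $Z\to S_1\ot Z$ is injective. The map $f\mapsto f(1,\cdot)$ is a map of right acts $W\to S_1$ taking $\mu$ to $1$. Hence $g\mapsto\mu\ot g$ is an injection of $Z$ into $W\ot Z$, and we may choose a function $h:W\ot Z\to M$ with $h(\mu\ot g)=g(1)$. For $f\in W$ define $\hat f\in S_2$ by $\hat f(g)(a)=h(af\ot g)$. Then
\[
\widehat{sft}(g)(a)=h(asf\ot tg)=\bigl(s\hat f(tg)\bigr)(a)
\qquad\text{and}\qquad
\hat\mu(g)(a)=h(\mu\ot ag)=g(a)\,.
\]
So $f\mapsto\hat f$ is a biact map $W\to S_2$ taking $\mu$ to $1$. The injection $X\ot Y\to X\ot S_2\ot Y$ therefore factors through \eqref{eqn:ext}.
\end{proof}

\section{Zigzags}

An equality in $X\ot W\ot Y$ is obtained by a sequence of moves, some made in $X$ and some in $Y$. We record the two kinds separately.

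A \defn{zigzag} is a word $u=\sigma_1\cdots\sigma_m$, possibly empty, in the letters $s$ and $s^*$ for $s\in M$. Its \defn{reverse} is $u^*=\sigma_m^*\cdots\sigma_1^*$, where $s^{**}=s$. A sequence $x_0,\ldots,x_m$ in a right act, or $y_0,\ldots,y_m$ in a left act, \defn{follows} $u$ if for each $i$ the relevant equation below holds:
\begin{equation}
\label{eqn:follow}
\begin{array}{c|c|c}
 & \text{right act} & \text{left act}\\ \hline
\sigma_i=s & x_i=x_{i-1}s & y_{i-1}=sy_i\\
\sigma_i=s^* & x_{i-1}=x_is & y_i=sy_{i-1}
\end{array}
\end{equation}
The conventions are chosen so that $x_{i-1}\ot y_{i-1}=x_i\ot y_i$ when both sequences follow $u$.

For an act $A$ on either side, let $\Gamma(u,A)$ be the undirected graph on $\{0,\ldots,m\}\times A$ in which $(i-1,a)$ is joined to $(i,a')$ whenever $a,a'$ follows $\sigma_i$. We call $\{i\}\times A$ its $i$th \defn{layer}, and put
\[
R(u,A)=\{(a,a')\mid (0,a)\text{ and }(m,a')\text{ lie in one component of }\Gamma(u,A)\}\,.
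\]
A path in this graph may move both up and down through the layers. Turning $\Gamma(u,A)$ upside down gives $\Gamma(u^*,A)$.

From now on $u$ and $v$ denote zigzags of lengths $m$ and $r$. Let $X_u$ be the right act with generators $x_0,\ldots,x_m$ and the relations saying that they follow $u$. Let $Y_v$ be the left act presented in the same way by $y_0,\ldots,y_r$ and $v$. (Acts of this kind are used to study tossings in \cite{BG}.) They have at most $n(m+1)$ and $n(r+1)$ elements. The presentations show that \emph{$X_u\ot Y$ is the set of components of $\Gamma(u,Y)$}, with $x_i\ot y$ corresponding to the component of $(i,y)$. Dually, \emph{$X\ot Y_v$ is the set of components of $\Gamma(v,X)$}.

Define two relations on zigzags by
\begin{align*}
v\leq u\quad&\Leftrightarrow\quad x_0\ot y_0=x_m\ot y_r\ \text{ in }X_u\ot Y_v\,,\\
v\preceq u\quad&\Leftrightarrow\quad x_0\ot\mu\ot y_0=x_m\ot\mu\ot y_r\ \text{ in }X_u\ot W\ot Y_v\,.
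\end{align*}
By \eqref{eqn:ext}, the first implies the second.

\begin{proposition}
\label{prp:zigzag}
$U$ has the extension property if and only if $v\preceq u$ implies $v\leq u$ for all zigzags $u$ and $v$.
\end{proposition}
\begin{proof}
Necessity is immediate. For sufficiency, let $x\ot\mu\ot y=x'\ot\mu\ot y'$ in $X\ot W\ot Y$. Then $(x,\mu,y)$ is carried to $(x',\mu,y')$ by moves of the forms
\[
(\xi,sf,\eta)\to(\xi s,f,\eta)\qquad\text{and}\qquad(\xi,f,s\eta)\to(\xi,fs,\eta)
\]
and their inverses. Record a displayed move by $s$ and its inverse by $s^*$. Moves of the first kind spell a zigzag $u$, and moves of the second kind spell a zigzag $v$. The same moves, with the same middle entries, can be made on the generators of $X_u$ and $Y_v$. Hence $v\preceq u$, and so $v\leq u$. The successive first and last entries define homomorphisms $X_u\to X$ and $Y_v\to Y$, and applying these gives $x\ot y=x'\ot y'$.
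\end{proof}

The next lemma is an application of the mountain climbing theorem. The parity argument is the classical one; see \cite{GPY,Whittaker}.

\begin{lemma}
\label{lem:climb}
Let $X$ be a right act and $Y$ a left act. If $(x,x')\in R(u,X)$ and $(y,y')\in R(u,Y)$, then $x\ot y=x'\ot y'$.
\end{lemma}
\begin{proof}
We may assume $m\geq1$. Choose a path $(p_i,\xi_i)_{0\leq i\leq k}$ from $(0,x)$ to $(m,x')$ in $\Gamma(u,X)$, and a path $(q_j,\eta_j)_{0\leq j\leq l}$ from $(0,y)$ to $(m,y')$ in $\Gamma(u,Y)$. Form a graph on the pairs $(i,j)$ with $p_i=q_j$, joining two pairs when they differ by exactly $1$ in each coordinate. Along an edge, both paths cross the same letter of $u$ in the same direction. By \eqref{eqn:follow}, $\xi_i\ot\eta_j$ is constant on components.

The degree of $(i,j)$ is $ee'+dd'$, where $e$ and $d$ count the neighbors of $i$ at which $p$ is higher and lower, and $e'$ and $d'$ do the same for $j$ and $q$. If neither index is an endpoint, then $e+d=e'+d'=2$, and the degree is even. If exactly one is an endpoint, then the common height is $0$ or $m$, and the degree is $2$. The remaining vertices are $(0,0)$ and $(k,l)$, each of degree $1$. As the only vertices of odd degree, they lie in one component.
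\end{proof}

\begin{proposition}
\label{prp:order}
For zigzags $u$ and $v$, the following are equivalent.
\begin{enumerate}[label=\emph{\roman*)}]
\item $v\leq u$;
\item $R(v,Y)\subseteq R(u,Y)$ for every left act $Y$;
\item $R(u,X)\subseteq R(v,X)$ for every right act $X$.
\end{enumerate}
\end{proposition}
\begin{proof}
Condition (i) says that $(x_0,x_m)\in R(v,X_u)$, or equivalently that $(y_0,y_r)\in R(u,Y_v)$. Assume it, and let $(y,y')\in R(v,Y)$. Lemma \ref{lem:climb}, applied to $v$, gives $x_0\ot y=x_m\ot y'$ in $X_u\ot Y$, that is, $(y,y')\in R(u,Y)$. Thus (i)$\Rightarrow$(ii). The converse follows on taking $Y=Y_v$, and (i)$\Leftrightarrow$(iii) is the left-right dual.
\end{proof}

\begin{corollary}
\label{cor:order}
The relation $\leq$ is a preorder compatible with concatenation. Moreover,
\begin{equation}
\label{eqn:mono}
v'\leq v\preceq u\leq u'\quad\Rightarrow\quad v'\preceq u'\,.
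\end{equation}
\end{corollary}
\begin{proof}
Reflexivity and transitivity come from Proposition \ref{prp:order}(ii). If $v_1\leq u_1$ and $v_2\leq u_2$, then the images of the two defining equalities in $X_{u_1u_2}\ot Y_{v_1v_2}$ give $v_1v_2\leq u_1u_2$. Finally, $v\preceq u$ is equivalent to each of
\[
(\mu\ot y_0,\mu\ot y_r)\in R(u,W\ot Y_v)
\qquad\text{and}\qquad
(x_0\ot\mu,x_m\ot\mu)\in R(v,X_u\ot W)\,.
\]
By Proposition \ref{prp:order}, the first form allows us to replace $u$ by $u'$, and the second then allows us to replace $v$ by $v'$.
\end{proof}

We call $u$ and $v$ \defn{equivalent}, written $u\equiv v$, if $u\leq v\leq u$.

\section{Profiles}

Although $W$ is finite, one cannot simply shorten a long sequence of moves by deleting the part between two equal middle entries. The shorter pair of zigzags might satisfy $\leq$ while the original pair does not. What we need is a way to shorten one zigzag within its equivalence class. To this end we attach to each zigzag an invariant taking only finitely many values.

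Let $u=\sigma_1\cdots\sigma_m$ and $0\leq i\leq m$. Define $E_i(u)$ to be the set of pairs $(a,a')\in M\times M$ such that $(0,a)$ and $(0,a')$ lie in one component of $\Gamma(\sigma_1\cdots\sigma_i,\Mr)$ \emph{and this component meets layer $i$}. Define $F_i(u)$ in the same way with $\Ml$ in place of $\Mr$.

Each $E_i(u)$ is an equivalence relation on a subset of $M$, and $E_0(u)$ is equality on $M$. A path from layer $0$ to layer $i+1$ must first reach layer $i$. Hence \emph{every class of $E_{i+1}(u)$ is a union of classes of $E_i(u)$}: as $i$ grows, classes can only merge or disappear. The \defn{history} $H(u)$ is the sequence $E_0(u),\ldots,E_m(u)$ with consecutive repetitions deleted. The \defn{profile} of $u$ is the triple
\[
\Pi(u)=\bigl(H(u),\,H(u^*),\,R(u,\Mr)\bigr)\,.
\]

\begin{lemma}
\label{lem:count}
The number of profiles is at most $N=((n+1)!)^5$.
\end{lemma}
\begin{proof}
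Add a point to $M$, and let it form one class together with all elements outside the domain of $E_i(u)$. A history then becomes a strictly increasing chain of partitions of an $(n+1)$-element set, beginning with the discrete partition. There are $\prod_{k=2}^{n+1}\binom k2=(n+1)!\,n!/2^n$ maximal chains, and each has $2^n$ subchains containing its least member. So there are at most $(n+1)!\,n!$ histories.

The components of $\Gamma(u,\Mr)$ meeting both end layers match the classes of $E_m(u)$ bijectively with those of $E_m(u^*)$, and this bijection determines $R(u,\Mr)$. Given the two histories, there are at most $n!$ such bijections.
\end{proof}

A pair $(E,F)$ of relations on $M$ is \defn{balanced} if $ab=a'b'$ whenever $(a,a')\in E$ and $(b,b')\in F$. A \defn{staircase} is a sequence of points of $\mathbb Z^2$ in which each step increases just one coordinate by $1$. Steps in the first coordinate are horizontal, and steps in the second are vertical.

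\begin{lemma}
\label{lem:stair}
If $H(u)=H(v)$, then there is a staircase from $(0,0)$ to $(m,r)$ such that $(E_i(u),F_j(v))$ is balanced at each of its points $(i,j)$.
\end{lemma}
\begin{proof}
We first treat $u=v=\tau_1\cdots\tau_r$, writing $E_j$ and $F_j$ for $E_j(v)$ and $F_j(v)$. Let $(a,a')\in E_j$ and $(b,b')\in F_j$. Then $R(\tau_1\cdots\tau_j,\Mr)$ relates both $a$ and $a'$ to some $c$, and $R(\tau_1\cdots\tau_j,\Ml)$ relates both $b$ and $b'$ to some $d$. Since $M\ot M\cong M$ by multiplication, Lemma \ref{lem:climb} gives $ab=cd=a'b'$. Thus $(E_j,F_j)$ is balanced.

Suppose $\tau_j=s$. In $\Gamma(\tau_1\cdots\tau_j,\Ml)$ a vertex $(j,d)$ has the single neighbor $(j-1,sd)$, so the last layer creates no new connections among the others. Hence $F_j\subseteq F_{j-1}$, and $(E_{j-1},F_j)$ is balanced. Dually, if $\tau_j=s^*$, then $E_j\subseteq E_{j-1}$, and $(E_j,F_{j-1})$ is balanced. In either case we can pass from $(j-1,j-1)$ to $(j,j)$ in two steps. This gives a staircase for the pair $v,v$.

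Now let $H(u)=H(v)$, and modify that staircase as follows. Keep every vertical step. Omit each horizontal step that leaves $E_i(v)$ unchanged. Replace each other horizontal step by as many horizontal steps as are needed to reach the next change in $E_i(u)$. At the end, continue horizontally until $i=m$. Because the histories agree, every pair of relations met on the new staircase was met on the old one.
\end{proof}

The following theorem is the heart of the paper. It holds for every finite $U$, whether or not $U$ is an amalgamation base.

\begin{theorem}
\label{thm:profile}
If $\Pi(u)=\Pi(v)$, then $v\preceq u$.
\end{theorem}
\begin{proof}
Let $\Sigma$ be the staircase of Lemma \ref{lem:stair} for $u,v$, and let $\Sigma'$ be the one for $u^*,v^*$. We build a walk $(i_0,j_0),\ldots,(i_l,j_l)$ in the rectangle $[0,m]\times[0,r]$, with horizontal and vertical unit steps, in three stages:
\begin{enumerate}[label=\alph*)]
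\item go from $(0,0)$ to $(m,r)$ along $\Sigma$;
\item return to $(0,0)$ in any way;
\item go to $(m,r)$ by traversing backwards the image of $\Sigma'$ under $(i,j)\mapsto(m-i,r-j)$.
\end{enumerate}
For every $k$, the point $(\max_{t\leq k}i_t,\max_{t\leq k}j_t)$ lies on $\Sigma$. Indeed, it is the current point during stage (a), and it is $(m,r)$ afterwards. Likewise $(m-\min_{t\geq k}i_t,\,r-\min_{t\geq k}j_t)$ always lies on $\Sigma'$.

Let $G$ be the graph on $\{0,\ldots,l\}\times M\times M$ in which $(k-1,a,b)$ is joined to $(k,a',b')$ in either of two cases:
\begin{itemize}
\item step $k$ is horizontal, $b=b'$, and $(i_{k-1},a)$ is joined to $(i_k,a')$ in $\Gamma(u,\Mr)$;
\item step $k$ is vertical, $a=a'$, and $(j_{k-1},b)$ is joined to $(j_k,b')$ in $\Gamma(v,\Ml)$.
\end{itemize}
The projections $(k,a,b)\mapsto(i_k,a)$ and $(k,a,b)\mapsto(j_k,b)$ carry paths in $G$ to paths, possibly with pauses, in $\Gamma(u,\Mr)$ and $\Gamma(v,\Ml)$.

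Give the vertices $(0,a,b)$ and $(l,a,b)$ the label $ab$. We claim that labeled vertices in one component of $G$ have the same label.

Consider first a path from $(0,a,b)$ to $(0,a',b')$. The layers it visits are exactly $0,\ldots,k$ for some $k$. Its projections therefore have highest layers $i=\max_{t\leq k}i_t$ and $j=\max_{t\leq k}j_t$. Thus $(a,a')\in E_i(u)$ and $(b,b')\in F_j(v)$. Since $(i,j)$ lies on $\Sigma$, we get $ab=a'b'$. A path from $(l,a,b)$ to $(l,a',b')$ is handled in the same way, using $u^*$, $v^*$ and $\Sigma'$. Finally, a path from $(0,a,b)$ to $(l,a',b')$ gives
\[
(a,a')\in R(u,\Mr)=R(v,\Mr)\qquad\text{and}\qquad(b,b')\in R(v,\Ml)\,,
\]
and then $ab=a'b'$ by Lemma \ref{lem:climb}. This proves the claim.

We can therefore extend the labeling to a function from all vertices of $G$ to $M$ that is constant on components. Let $f_k\in W$ be its restriction to layer $k$, so that $f_0=f_l=\mu$. It remains to show that
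\[
x_{i_k}\ot f_k\ot y_{j_k}\in X_u\ot W\ot Y_v
\]
does not depend on $k$.

If step $k$ is horizontal, write $\{k-1,k\}=\{p,q\}$ in such a way that the corresponding defining relation of $X_u$ is $x_{i_q}=x_{i_p}s$. Then $(p,a,b)$ is joined to $(q,as,b)$ for all $a,b$. Hence $f_p=sf_q$, and $x_{i_p}\ot f_p=x_{i_q}\ot f_q$. If step $k$ is vertical, choose $p,q$ so that the defining relation of $Y_v$ is $y_{j_q}=sy_{j_p}$. Then $(p,a,b)$ is joined to $(q,a,sb)$ for all $a,b$. Hence $f_p=f_qs$, and $f_p\ot y_{j_p}=f_q\ot y_{j_q}$. In both cases the remaining factor is unchanged. Comparing $k=0$ with $k=l$ gives $v\preceq u$.
\end{proof}

\section{Finite amalgamation bases}

We can now bound the zigzags in Proposition \ref{prp:zigzag}. The bounded condition is used twice, first to shorten zigzags and then to compare the shortened ones.

\begin{theorem}
\label{thm:main}
Let $U$ be a finite semigroup and let $N=((|U|+2)!)^5$. The following are equivalent.
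\begin{enumerate}[label=\emph{\roman*)}]
\item $U$ is an amalgamation base;
\item $U$ is a weak amalgamation base;
\item Every amalgam $[S,T;U]$ with $S$ and $T$ finite is weakly embeddable;
\item For all zigzags $u$ and $v$ of length at most $N$,
\[
v\preceq u\quad\Rightarrow\quad v\leq u\,.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) are trivial. Since $X_u$ and $Y_v$ are finite, so are the two amalgams of Lemma \ref{lem:nec} for these acts. This gives (iii)$\Rightarrow$(iv).

Assume (iv), and let $w$ be a zigzag of length at least $N$. By Lemma \ref{lem:count}, two of its prefixes of lengths $0,\ldots,N$ have the same profile. Call them $\alpha$ and $\beta$, with $\alpha$ the shorter, and write $w=\beta\gamma$. Theorem \ref{thm:profile} gives $\alpha\preceq\beta$ and $\beta\preceq\alpha$. Hence $\alpha\equiv\beta$ by (iv), and $w\equiv\alpha\gamma$ by Corollary \ref{cor:order}. Repeating this, we see that every zigzag is equivalent to one of length less than $N$.

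Now let $v\preceq u$, with no restriction on lengths. Choose $u'\equiv u$ and $v'\equiv v$ of length less than $N$. Then $v'\preceq u'$ by \eqref{eqn:mono}, so $v'\leq u'$ by (iv), and thus $v\leq u$. By Proposition \ref{prp:zigzag}, $U$ has the extension property, and Lemma \ref{lem:suff} gives (i).
\end{proof}

\begin{corollary}
\label{cor:decide}
It is decidable from its multiplication table whether a finite semigroup is an amalgamation base. The problem lies in \textup{coNEXPTIME}.
\end{corollary}
\begin{proof}
For a biact $B$, the set $X_u\ot B\ot Y_v$ is the set of components of a graph on
\[
\{0,\ldots,m\}\times B\times\{0,\ldots,r\}\,.
\]
Each defining relation $x_{i'}=x_is$ joins $(i',f,j)$ to $(i,sf,j)$ for all $f$ and $j$, and each defining relation $y_{j'}=sy_j$ joins $(i,f,j')$ to $(i,fs,j)$ for all $i$ and $f$. Taking $B=W$ and $B=M$, we can test $v\preceq u$ and $v\leq u$ by computing components. For $m,r\leq N$ the graphs have at most $(N+1)^2n^{n^2}$ vertices, and $N=2^{O(n\log n)}$. So a pair violating Theorem \ref{thm:main}(iv) can be guessed and verified in time $2^{O(n^2\log n)}$.
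\end{proof}

Embeddability of a given finite amalgam is undecidable, but we can say how far one has to look to find a nonembeddable amalgam with a given core.

\begin{corollary}
If $U$ is not an amalgamation base, then it is the core of an amalgam $[S,T;U]$ that is not weakly embeddable and has
\[
|S|\leq n^{n^{n+1}}\qquad\text{and}\qquad|T|\leq4n^4(N+1)^2\,.
\]
\end{corollary}
\begin{proof}
Take $u$ and $v$ violating Theorem \ref{thm:main}(iv). One of the two amalgams of Lemma \ref{lem:nec} for $X_u$ and $Y_v$ is not weakly embeddable. We have $|S_1|\leq|S_2|=n^{n^{n+1}}$. Each of $M$, $Z$, $X_u$ and $Y_v$ has at most $k=n(N+1)$ elements, so the second factor has at most $n+2nk+n^2k^2\leq4n^2k^2$ elements.
\end{proof}

Theorem \ref{thm:profile} also restricts the structure of finite amalgamation bases.

\begin{corollary}
\label{cor:classes}
If $U$ is an amalgamation base, then zigzags with the same profile are equivalent. In particular, there are at most $N$ equivalence classes of zigzags.
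\end{corollary}
\begin{proof}
By Lemma \ref{lem:nec}, the relations $\preceq$ and $\leq$ coincide. Apply Theorem \ref{thm:profile} and Lemma \ref{lem:count}.
\end{proof}

\begin{example}
Suppose that $a$ and $b$ are distinct elements of $U\setminus U^2$. Make the set
\[
Y=\{0\}\cup\{c_0,c_1,\ldots\}\cup\{d_1,d_2,\ldots\}
\]
into a left act by setting $ad_i=c_{i-1}$ and $bd_i=c_i$, with all other products by elements of $U$ equal to $0$. The component of $(0,c_0)$ in $\Gamma((ab^*)^k,Y)$ is a single path, with second coordinates
\[
c_0,\ d_1,\ c_1,\ d_2,\ \ldots,\ d_k,\ c_k\,.
\]
Thus $R((ab^*)^k,Y)$ relates $c_0$ to $c_k$ and to nothing else. By Proposition \ref{prp:order}, the zigzags $(ab^*)^k$ are pairwise inequivalent. Corollary \ref{cor:classes} now shows that \emph{a finite amalgamation base has at most one element that is not a product}.
\end{example}

\section{Infinite transformation semigroups}

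The full transformation semigroup $\mathcal T(\Omega)$ is an amalgamation base when $\Omega$ is finite. Shoji records this in \cite{Shoji18} and asks, as Open Problem I, whether it remains true when $\Omega$ is infinite. We show that three particular transformations already prevent it.

Let $\Omega$ be infinite, identify $\mathbb N=\{0,1,2,\ldots\}$ with a subset of $\Omega$, and choose a function $h:\Omega\to\mathbb N$ fixing $\mathbb N$ pointwise. Define $p,q,c\in\mathcal T(\Omega)$ by
\[
p(x)=2\lfloor h(x)/2\rfloor,\qquad q(x)=2\lceil h(x)/2\rceil,\qquad c(x)=0\,.
\]
On $\mathbb N$, the kernels of $p$ and $q$ link the points into one infinite alternating chain:
\begin{equation}
\label{eqn:chain}
0\sim_p1\sim_q2\sim_p3\sim_q4\sim_p\cdots\,.
\end{equation}
One factor of our amalgam will use the connectedness of this chain, and the other will use its infinite diameter.

We regard a binary relation on $\Omega$ as a function $f$ from $\Omega$ to its power set, with product $(fg)(x)=\bigcup_{y\in g(x)}f(y)$. The resulting monoid $\mathcal B(\Omega)$ contains $\mathcal T(\Omega)$, composed from right to left. The choice of direction is immaterial, since the notion of an amalgamation base is self-dual.

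\begin{theorem}
\label{thm:infinite}
If $\Omega$ is infinite, then no subsemigroup $U$ of $\mathcal B(\Omega)$ containing $p$, $q$ and $c$ is a weak amalgamation base.
\end{theorem}
\begin{proof}
Write $B=\mathcal B(\Omega)$. Let $S$ be the monoid of all maps $B\to B$, written on the right, with $B$ embedded by right multiplication. Define $w\in S$ by
\[
zw=\begin{cases}zc&\text{if }z\in Bq,\\ z&\text{otherwise.}\end{cases}
\]
If $z\in Bp\cap Bq$, then $z$ is constant on the kernel classes of both $p$ and $q$. By \eqref{eqn:chain} it is constant on $\Omega$, so $zc=z$. Thus $w$ fixes $Bp$ pointwise. Also $(zq)w=zqc=zc$ for all $z\in B$. Hence in $S$,
\begin{equation}
\label{eqn:inS}
pw=p\qquad\text{and}\qquad qw=c\,.
\end{equation}

For $f,g\in B$, write $f\approx g$ if there is a constant $K$ such that, for every $x\in\Omega$, each member of $h(f(x))$ is within $K$ of some member of $h(g(x))$, and vice versa. This is an equivalence relation. The condition on the two sets is preserved under unions, so $\approx$ is a right congruence. Clearly $p\approx q$, while $p\not\approx c$ because $p$ is unbounded.

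Let $T$ be the monoid of all self-maps of $B\sqcup(B/{\approx})$, again written on the right, with $B$ embedded by its right action. Let $d\in T$ be the constant map whose value is the $\approx$-class of the identity. For $f\in B$, the product $df$ is the constant map whose value is the class of $f$. Hence in $T$,
\begin{equation}
\label{eqn:inT}
dp=dq\qquad\text{and}\qquad dp\neq dc\,.
\end{equation}

Take copies of $S$ and $T$ that meet exactly in $U$. We finish with the kind of computation used in Kimura's example \cite{Kimura}. Under any homomorphisms of $S$ and $T$ into one semigroup that agree on $U$, equations \eqref{eqn:inS} and \eqref{eqn:inT} force the images to satisfy
\[
dp=dpw=dqw=dc\,.
\]
So the homomorphism on $T$ is not injective.
\end{proof}

\begin{corollary}
On an infinite set, the semigroups of all transformations, of all partial transformations and of all binary relations are not amalgamation bases.
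\end{corollary}

Returning to finite semigroups, we have proved no lower bound on the complexity in Corollary \ref{cor:decide}, and the value of $N$ comes from a crude count of profiles. We therefore ask:

\begin{problem}
Can $N$ in Theorem \ref{thm:main} be replaced by a polynomial in $|U|$? What is the exact complexity of recognizing finite amalgamation bases?
\end{problem}

\end{document}
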